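\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\ft}{{\mathfrak t}_{\C}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\im}{\operatorname{Im}}
\def\ov#1{\overline{#1}}
\def\corr#1{\left\langle{#1}\right\rangle}

\begin{document}

\title[Convergence of Gromov-Witten potentials]{A short proof of the convergence of Gromov-Witten potentials of GKM manifolds}
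\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iritani's theorem that the equivariant descendant Gromov-Witten potentials of an algebraic GKM manifold converge in every genus. It rests on the virtual localization formula and the string and dilaton equations. The argument produces a polydisc of convergence that is independent of the genus. It also gives, for these manifolds, the non-equivariant estimate conjectured by Zinger.
\end{abstract}
\maketitle

\section{Introduction}
Suppose that a torus $T=(\C^\times)^\rho$, with Lie algebra $\ft=\C^\rho$, acts algebraically on a smooth projective variety $X$. The moduli space $\ov{M}_{g,n}(X,d)$ of stable maps of degree $d\in H_2(X,\Z)$ then carries equivariant evaluation maps $\ev_i$, cotangent line classes $\psi_i$ and a virtual class. Fix a homogeneous basis $\gamma_1,\dots,\gamma_N$ of $H_T^*(X,\C)$ over $H_T^*({\rm pt},\C)=\C[\ft]$. The \emph{equivariant descendant Gromov-Witten invariants}
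\[
\corr{\tau_{k_1}\gamma_{h_1},\dots,\tau_{k_n}\gamma_{h_n}}^T_{g,n,d}
=\int^T_{[\ov{M}_{g,n}(X,d)]_{\rm virt}}\prod_{i=1}^n\ev_i^*(\gamma_{h_i})\psi_i^{k_i}
\]
are polynomials in $a\in\ft$. Their values at $a=0$ are the non-equivariant invariants, which we write without the superscript $T$. The \emph{genus-$g$ descendant potential} is the formal series
\[
\mF_g(\bt,a;Q)=\sum_{n,d}\frac{Q^d}{n!}
\sum_{\substack{k_1,\dots,k_n\ge0\\ 1\le h_1,\dots,h_n\le N}}
\corr{\tau_{k_1}\gamma_{h_1},\dots,\tau_{k_n}\gamma_{h_n}}^T_{g,n,d}(a)\,
t_{k_1,h_1}\cdots t_{k_n,h_n}.
\]

We call $X$ an \emph{algebraic GKM manifold} if the fixed points and the one-dimensional orbits of $T$ are isolated. Our aim is a short proof of the following theorem of Iritani \cite[Theorem 1.1]{Iritani}, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $X$ be an algebraic GKM manifold. Fix a basis $\{\gamma_h\}$ as above, a K\"ahler class $\omega$, and norms $|\cdot|$ on $\ft$ and $H_2(X,\R)$. There are positive constants $C$, $r$ and $S_0,S_1,\dots$, depending only on these data, with the following properties for every $g\ge0$.
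\begin{itemize}
\item[(1)] For $|a|\le r$ and all $n$, $d$, $k_i$, $h_i$,
\[
\left|\corr{\tau_{k_1}\gamma_{h_1},\dots,\tau_{k_n}\gamma_{h_n}}^T_{g,n,d}(a)\right|
\le S_g\,C^{n+|d|}\,n!.
\]
\item[(2)] As a power series in $\bt$, $a$ and $Q$, the potential $\mF_g$ is absolutely convergent on the polydisc
\[
|a|\le r,\qquad |t_{k,h}|\le r\ \text{ for all $k,h$},\qquad
|Q^d|\le r^{\langle\omega,d\rangle}\ \text{ for all effective $d$}.
\]
Consequently the structure constants of the equivariant and the non-equivariant quantum cohomology of $X$ converge.
\end{itemize}
\end{theorem}

In \cite{Iritani} the constants $C$ and $r$ may depend on $g$. The bound $C^{n+|d|+1}n!$ stated there follows from (1) on replacing $C$ with $\max(C,S_g)$.

Like Iritani, we estimate the localization formula graph by graph. His proof has three main steps, and we replace each of them with a shorter one.
\begin{itemize}
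\item He bounds Hodge integrals by means of Kontsevich's ribbon graph identity, the nefness of $\psi$-classes, Gao's asymptotic enumeration of triangular maps and the Faber-Pandharipande differential equations. We use one induction on the number of markings (Proposition \ref{prop:hodge}).
\item He sums over graphs by cutting them to trees and solving a functional equation for rooted trees. We number the vertices and edges, after which the count is bounded by a multinomial coefficient (Lemma \ref{lem:sum}). This also carries out the sum over $n$ and $d$.
\item He reaches a neighbourhood of $a=0$, and controls the exponents $k_i$, through homogeneity and the virtual dimension. We work on a rotation-invariant set where all tangent weights have modulus below $1/2$. The sum over each $k_i$ is then dominated by a geometric series, and the maximum principle carries the bound to the origin (Lemma \ref{lem:K}).
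\end{itemize}

A different choice of insertions in the same estimate gives a further result, which is not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:noneq}
With the data of Theorem \ref{thm:main}, there are positive constants $C'$ and $S'_0,S'_1,\dots$ such that all non-equivariant invariants satisfy
\[
\left|\corr{\tau_{k_1}\gamma_{h_1},\dots,\tau_{k_n}\gamma_{h_n}}_{g,n,d}\right|
\le S'_g\,(C')^{n+|d|}\,\frac{n!}{k_1!\cdots k_n!}.
\]
\end{theorem}

\begin{remark}
(1) In genus zero, Milanov \cite{Milanov} obtains the convergence of the big $J$-function and of the quantum cohomology of a GKM manifold by solving a fixed-point problem. The quantum cohomology of toric varieties and of $G/P$ had been treated in \cite{Iritani:Lefschetz} and \cite{LLYZ} respectively.

(2) For $(n,d)\ne(0,0)$, Theorem \ref{thm:noneq} yields the bound of Zinger's conjecture \cite[Conjecture 1]{Zinger} for algebraic GKM manifolds. Zinger settled the case of projective space in all genera \cite[Theorem 1]{Zinger}.

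(3) Theorem \ref{thm:noneq} also gives NF-convergence in the sense of Coates and Iritani \cite[Definition 7.5]{CI}, which was announced for GKM manifolds in \cite[Remark 7.7]{CI}. In \cite[Remark 1.2(5)]{Iritani} it is deduced in genus zero, and in higher genus under a semisimplicity hypothesis.

(4) For an arbitrary smooth projective variety, McLean \cite{McLean} has a genus-zero bound that grows factorially with the degree.
\end{remark}

\subsection*{Origin of the ideas}
The overall strategy is Iritani's. So are the choice of parameters at which ratios of tangent weights are non-real, and the estimates of edge and flag factors in Lemma \ref{lem:graph}; compare \cite[\S3.3]{Iritani}. Zinger \cite[\S1]{Zinger} observed, for the degree-zero invariants of projective space, that the string and dilaton equations give a bound of the form in Proposition \ref{prop:hodge}. A version without $\lambda$-classes or factorial denominators is \cite[Remark 2.2]{Iritani}. Cauchy's formula in the equivariant parameter is used to reach $a=0$ in \cite{LLYZ} and in \cite{Iritani}. Counting graphs by labelling their half-edges is standard for Feynman diagrams (see e.g.\ \cite{BIZ}), and the polynomials in \S\ref{sec:noneq} are those of Newton interpolation. No estimate from these papers is assumed below.

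\section{A bound for Hodge integrals}
Let $\lambda_0=1,\lambda_1,\dots,\lambda_g$ be the Chern classes of the Hodge bundle on the moduli space $\ov{M}_{g,n}$ of stable curves.

\begin{proposition}\label{prop:hodge}
Fix $g\ge0$ and a monomial $\Lambda$ in the $\lambda$-classes. There is a constant $A$ such that, for all $n$ with $2g-2+n>0$ and all $k_1,\dots,k_n\ge0$,
\[
\left|\int_{\ov{M}_{g,n}}\Lambda\,\psi_1^{k_1}\cdots\psi_n^{k_n}\right|
\le A\,\frac{2^n\,n!}{k_1!\cdots k_n!}.
\]
\end{proposition}

\begin{proof}
Write $[k_1,\dots,k_n]$ for the integral multiplied by $k_1!\cdots k_n!$. It vanishes unless $\sum k_i\le3g-3+n$, so for each $n$ its absolute value has a maximum $c_n$.

Let $n>3g+3$. The class $\Lambda$ is pulled back from $\ov{M}_{g,n-1}$, so the string and dilaton equations (\cite{Witten}, \cite[Chapter XVII]{ACG}) hold with $\Lambda$ inserted. In our normalization they read
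\begin{align*}
[k_1,\dots,k_{n-1},0]&=\sum_{i:\,k_i>0}k_i\,[k_1,\dots,k_i-1,\dots,k_{n-1}],\\
[k_1,\dots,k_{n-1},1]&=(2g-3+n)\,[k_1,\dots,k_{n-1}].
\end{align*}
If $[k_1,\dots,k_n]\ne0$, then $\sum k_i\le 3g-3+n<2n$, so some $k_i$ is $0$ or $1$. By symmetry one of the two equations applies, and in either one the coefficients on the right add up to less than $2n$. Hence $c_n\le2n\,c_{n-1}$. The sequence $c_n/(2^nn!)$ is thus eventually non-increasing, and so it is bounded.
\end{proof}

\section{Localization and the sum over graphs}
From now on $X$ is an algebraic GKM manifold of dimension $s$. Since all norms on $\ft$ are equivalent, we may take $|a|$ to be the largest modulus of a coordinate of $a$. The first two subsections recall standard material, for which we refer to \cite[\S\S2 and 4]{LS}.

\subsection{Torus action and decorated graphs}
The set $W_p$ of tangent weights at a fixed point $p\in X^T$ consists of $s$ non-zero, pairwise linearly independent linear forms on $\ft$. Let $\mL$ be the finite set of closures of one-dimensional orbits. Each $l\in\mL$ is a copy of $\Proj^1$ joining two fixed points, and its normal bundle is a direct sum of equivariant line bundles.

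A \emph{decorated graph} $\Gamma$ is a finite connected graph without loops, possibly with multiple edges, together with
\begin{itemize}
\item a point $p_v\in X^T$ and a genus $g_v\ge0$ for each vertex $v$;
\item a degree $d_e\ge1$ and a curve $l_e\in\mL$ for each edge $e$, where $l_e$ joins the fixed points assigned to the two ends of $e$;
\item tails numbered $1,\dots,n$, each attached to a vertex.
\end{itemize}
Let $\val(v)$ be the number of edges at $v$, let $T_v$ be the set of tails at $v$, and put $n_v=\val(v)+\sharp T_v$. We call $v$ \emph{stable} if $2g_v-2+n_v>0$, and we require this when $\val(v)=0$.

If $\Gamma$ has $V$ vertices and $E$ edges, its first Betti number is $b=E-V+1\ge0$. Its genus is $b+\sum_vg_v$, and its degree is $\sum_ed_e[l_e]$. Let $G_{g,n,d}$ be the finite set of isomorphism classes of decorated graphs of genus $g$ and degree $d$ with $n$ tails. The group $\Aut(\Gamma)$ consists of the permutations of vertices and edges that respect incidence, decorations and tails.

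\subsection{The localization formula}
We extend the invariants $\C[\ft]$-multilinearly to insertions $\phi_i\in H_T^*(X,\C)[\psi]$, where $\gamma\psi^k$ stands for $\tau_k\gamma$. The restriction $\phi_i|_p$ to a fixed point is a polynomial in $\psi$ with coefficients in $\C[\ft]$.

Given an edge $e$, pick one of the two fixed points of $l_e$. Let $w$ be the tangent weight of $l_e$ at that point. Let $w_1,\dots,w_{s-1}$ be the weights there of the summands of the normal bundle, and $m_1,\dots,m_{s-1}$ their degrees. Put
\[
H_e=\frac{(-1)^{d_e}}{d_e}\left(\frac{d_e^{d_e}}{d_e!\,w^{d_e}}\right)^2\
\prod_{i=1}^{s-1}
\frac{\prod_{d_em_i<j<0}\,(w_i-jw/d_e)}{\prod_{0\le j\le d_em_i}\,(w_i-jw/d_e)},
\]
where $j$ runs over integers and empty products are $1$.

For an edge $e$ at a vertex $v$, let $u_{v,e}$ be the tangent weight of $l_e$ at $p_v$, divided by $d_e$. If $v$ is stable, put
\[
I_v=\int_{\ov{M}_{g_v,n_v}}
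\prod_{w\in W_{p_v}}\Bigl(\sum_{j=0}^{g_v}(-1)^j\lambda_jw^{g_v-j}\Bigr)\,
\frac{\prod_{i\in T_v}\phi_i|_{p_v}(\psi_i)}{\prod_{e\ni v}(u_{v,e}-\psi_e)},
\]
the markings being indexed by the tails and edges at $v$. An unstable vertex carries one edge $e$, or one edge $e$ and one tail $i$, or two edges $e,e'$. In these three cases put, respectively,
\begin{equation}\label{eq:unstable}
I_v=u_{v,e},\qquad I_v=\phi_i|_{p_v}(-u_{v,e}),\qquad I_v=\frac1{u_{v,e}+u_{v,e'}}.
\end{equation}
Virtual localization \cite{Kontsevich,GP}, as worked out for GKM manifolds by Liu and Sheshmani \cite[Theorem 4.7]{LS}, is the identity of rational functions on $\ft$
\begin{equation}\label{eq:loc}
\corr{\phi_1,\dots,\phi_n}^T_{g,n,d}
=\sum_{\Gamma\in G_{g,n,d}}\frac{\Cont(\Gamma)}{\sharp\Aut(\Gamma)},
\end{equation}
where
\[
\Cont(\Gamma)=\prod_eH_e\ \prod_v\biggl(I_v\prod_{w\in W_{p_v}}w^{\val(v)-1}\biggr).
\]

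\subsection{Estimate for a single graph}
We first choose where to evaluate \eqref{eq:loc}. For a function $P$ on a set $K$, write $\|P\|_K=\sup_K|P|$.

\begin{lemma}\label{lem:K}
There are a compact set $K\subset\ft$ and constants $L\ge1$, $\delta>0$ with the following properties.
\begin{itemize}
\item[(a)] On $K$, every tangent weight $w$ satisfies $1/L\le|w|\le1/2$. Distinct weights $w,w'$ at the same fixed point satisfy $|w+xw'|\ge1/L$ on $K$ for all $x\in\R$.
\item[(b)] Every polynomial $P=\sum_\alpha c_\alpha a^\alpha$ satisfies $|P(a)|\le\|P\|_K$ for $|a|\le\delta$, and $\sum_\alpha|c_\alpha a^\alpha|\le2^\rho\|P\|_K$ for $|a|\le\delta/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U\subset\ft$ be the set on which $0<|w|<1/2$ for all tangent weights $w$, and $\im(w\ov{w'})\ne0$ for all distinct weights $w,w'$ at a common fixed point. By linear independence, $U$ is an open neighbourhood of $0$ with the zero sets of finitely many non-zero real polynomials removed. It therefore contains a closed ball $B$, with centre $a_0$ and radius $\delta>0$. The set $U$ is invariant under scalars of modulus $1$, so it contains the compact set
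\[
K=\{za: z\in\C,\ |z|=1,\ a\in B\}.
\]
On $K$ we have $|w+xw'|\ge|(w+xw')\ov{w'}|\ge|\im(w\ov{w'})|$, so (a) follows from compactness.

If $|a|\le\delta$ and $|z|=1$, then $a+za_0=z(a_0+\bar za)\in K$. The maximum principle for $z\mapsto P(a+za_0)$ gives $|P(a)|\le\|P\|_K$. Cauchy's inequalities then give $|c_\alpha|\le\delta^{-|\alpha|}\|P\|_K$, which implies the rest of (b).
\end{proof}

Fix such $K$, $L$ and $\delta$. For an insertion $\phi$, write $\phi|_p=\sum_kc_{p,k}\psi^k$. Define $\|\phi\|$ to be the supremum on $K$ of all the functions
\begin{equation}\label{eq:norm}
\sum_k\frac{|c_{p,k}|}{k!}\quad\text{and}\quad
\Bigl|\sum_kc_{p,k}\Bigl(-\frac wm\Bigr)^k\Bigr|
\qquad(p\in X^T,\ w\in W_p,\ m\in\Z_{>0}).
\end{equation}
These are what a tail will contribute at a stable and at an unstable vertex.

\begin{lemma}\label{lem:graph}
There are constants $C_1\ge1$ and $A_0,A_1,\ldots\ge1$, depending only on $X$ and $K$, such that every decorated graph satisfies
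\[
\|\Cont(\Gamma)\|_K\le\mu(\Gamma)\prod_{i=1}^n\|\phi_i\|,
\qquad\text{where}\quad
\mu(\Gamma)=\prod_eC_1^{d_e}\prod_vA_{g_v}2^{n_v}n_v!.
\]
\end{lemma}

\begin{proof}
We work on $K$ and use Lemma \ref{lem:K}(a) throughout. For each $i$, the fraction in $H_e$ has at most $(1+|m_i|)d_e$ linear factors, each of modulus between $1/L$ and $1+|m_i|$. Moreover $d_e^{d_e}/d_e!\le\exp(d_e)$ and $|w|\ge 1/L$. As $\mL$ is finite, $|H_e|\le C_0^{d_e}$ for a constant $C_0\ge1$.

Next we show that, for suitable constants $A'_0,A'_1,\ldots\ge1$,
\begin{equation}\label{eq:vertex}
|I_v|\le A'_{g_v}2^{n_v}n_v!\,\prod_{e\ni v}\exp(2Ld_e)\prod_{i\in T_v}\|\phi_i\|.
\end{equation}
Suppose that $v$ is stable. The product over $W_{p_v}$ in $I_v$ is a sum of the $(g_v+1)^s$ monomials $\lambda_{j_1}\cdots\lambda_{j_s}$, with coefficients of modulus at most $1$. Expand the rest of the integrand in the $\psi$-classes and apply Proposition \ref{prop:hodge} to each term. Because of the factorial denominators, the tail $i$ contributes a factor of at most $\|\phi_i\|$, and the edge $e$ a factor of at most
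\[
\sum_{k\ge0}\frac{|u_{v,e}|^{-k-1}}{k!}\le Ld_e\exp(Ld_e)\le\exp(2Ld_e).
\]
This gives \eqref{eq:vertex}. If $v$ is unstable, the three values in \eqref{eq:unstable} are bounded by $1$, $\|\phi_i\|$ and $Ld_e$, so \eqref{eq:vertex} again holds. For the last of these bounds, note that $d_e(u_{v,e}+u_{v,e'})=w+xw'$ with $x>0$ and $w,w'\in W_{p_v}$. This has modulus at least $1/L$ whether or not $w=w'$.

Finally, $\prod_{w\in W_{p_v}}|w|^{\val(v)-1}\le L^s$. The lemma follows with $C_1=C_0\exp(4L)$ and $A_j=L^sA'_j$.
\end{proof}

\subsection{The sum over graphs and proof of Theorem \ref{thm:main}}
By \eqref{eq:loc} and Lemma \ref{lem:graph},
\begin{equation}\label{eq:master}
\bigl\|\corr{\phi_1,\dots,\phi_n}^T_{g,n,d}\bigr\|_K\le M_{g,n,d}\prod_{i=1}^n\|\phi_i\|,
\qquad
M_{g,n,d}:=\sum_{\Gamma\in G_{g,n,d}}\frac{\mu(\Gamma)}{\sharp\Aut(\Gamma)}.
\end{equation}

\begin{lemma}\label{lem:sum}
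There is a constant $0<\epsilon<1$ such that, for every $g\ge0$,
\[
S_g:=\sum_{n,d}\frac{\epsilon^{n+\langle\omega,d\rangle}}{n!}\,M_{g,n,d}<\infty.
\]
\end{lemma}

\begin{proof}
Consider the part of $S_g$ that comes from graphs with $V$ vertices, $E$ edges and $n$ tails, of any degree $d$. For such a graph,
\begin{equation}\label{eq:weight}
\epsilon^{n+\langle\omega,d\rangle}\mu(\Gamma)
=4^E(2\epsilon)^n\cdot\prod_vn_v!\cdot\prod_vA_{g_v}\cdot
\prod_e\bigl(C_1\epsilon^{\langle\omega,[l_e]\rangle}\bigr)^{d_e}.
\end{equation}
The group $\Aut(\Gamma)$ acts freely on the $V!\,E!$ numberings of the vertices and edges of $\Gamma$. We may therefore sum over numbered graphs, with the weight $1/(V!\,E!)$ in place of $1/\sharp\Aut(\Gamma)$.

A numbered graph is determined by its vertex decorations, its edge decorations, and a map $f$ from a fixed set of $2E+n$ half-edges (two for each edge, one for each tail) to $\{1,\dots,V\}$. Here $n_v=\sharp f^{-1}(v)$. We get an upper bound by letting these three pieces of data vary independently, subject only to $\sum g_v\le g$. The three products in \eqref{eq:weight} can then be summed separately.
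\begin{itemize}
\item The sum of $\prod_vn_v!$ over all maps $f$ is $V(V+1)\cdots(V+2E+n-1)$. Indeed, once $j$ half-edges are placed, summing over the position of the next one multiplies the weight by $\sum_v(n_v+1)=V+j$.
\item There are $(\sharp X^T)^V\binom{V+g}{g}\le(\sharp X^T)^V2^{V+g}$ vertex decorations, each having at most $g$ vertices of positive genus. So the sum of $\prod_vA_{g_v}$ is at most $B_gC_2^V$, where $B_g=(2\max_{j\le g}A_j)^g$ and $C_2=2A_0\,\sharp X^T$.
\item The sum over edge decorations is $\eta^E$, where
$\eta=\sum_{l\in\mL}\sum_{m\ge1}(C_1\epsilon^{\langle\omega,[l]\rangle})^m$.
Since $\langle\omega,[l]\rangle>0$, we have $\eta\to0$ as $\epsilon\to0$.
\end{itemize}
The part of $S_g$ under consideration is thus at most
\[
B_g\,C_2^V(4\eta)^E(2\epsilon)^n\,\frac{(V+2E+n-1)!}{(V-1)!\,V!\,E!\,n!}.
\]
Only pairs $(V,E)$ with $0\le b=E-V+1\le g$ occur, and
\[
V+2E+n-1=(V-1)+(V-1)+E+n+b.
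\]
So the fraction is at most $b!$ times a multinomial coefficient with five parts. As $V-1\le E$, it is at most $g!\,5^{3E+n}$. For each $E$ there are at most $g+1$ values of $V$, whence
\[
S_g\le(g+1)!\,B_gC_2\sum_{E,n\ge0}(500\,C_2\eta)^E(10\epsilon)^n.
\]
This is finite once $500\,C_2\eta<1$ and $10\epsilon<1$, and neither condition involves $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $1/k!\le2^{1-k}$, and $|w|\le1/2$ on $K$. Hence \eqref{eq:norm} gives $\|\gamma_h\psi^k\|\le2^{1-k}\|\gamma_h\|$, and
\[
\sigma:=1+\sum_{k\ge0}\sum_{h=1}^N\|\gamma_h\psi^k\|
\]
is finite. Summing \eqref{eq:master} over all $k_i$ and $h_i$, we obtain
\begin{equation}\label{eq:all}
\sum_{k_i,h_i}
\bigl\|\corr{\tau_{k_1}\gamma_{h_1},\dots,\tau_{k_n}\gamma_{h_n}}^T_{g,n,d}\bigr\|_K
\le\sigma^nM_{g,n,d}.
\end{equation}
Choose $c>0$ with $\langle\omega,d\rangle\le c|d|$ for all $d$. Put $C=\sigma\epsilon^{-1-c}$ and $r=\min(\delta/2,\epsilon/\sigma)$. Each term of the series $S_g$ is at most $S_g$, so
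\begin{equation}\label{eq:M}
\sigma^nM_{g,n,d}\le S_g\,C^{n+|d|}\,n!.
\end{equation}
Together with \eqref{eq:all} and Lemma \ref{lem:K}(b), this proves (1).

For (2), note that $M_{g,n,d}=0$ unless $d$ is effective. By \eqref{eq:all} and Lemma \ref{lem:K}(b), at any point of the polydisc the absolute values of all the terms of $\mF_g$ add up to at most
\[
2^\rho\sum_{n,d}\frac{(\sigma r)^n\,r^{\langle\omega,d\rangle}}{n!}\,M_{g,n,d}\le2^\rho S_g.
\]

The structure constants of quantum cohomology are the third derivatives of $\mF_0$ in the variables $t_{0,h}$, taken at $t_{k,h}=0$ for $k>0$ and contracted with the inverse of the matrix $(\int_X^T\gamma_i\gamma_j)$. The determinant of this matrix is homogeneous, and it is non-zero at $a=0$ by Poincar\'e duality. It is therefore constant, and the inverse matrix has polynomial entries. So the structure constants converge on any smaller polydisc. Setting $a=0$ gives the non-equivariant statement.
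\end{proof}

\subsection{Factorial denominators and proof of Theorem \ref{thm:noneq}}\label{sec:noneq}
To compute a non-equivariant invariant, we may replace $\psi^k$ with any polynomial that reduces to $\psi^k$ at $a=0$. We choose one of small norm.

Let $W=\{0\}\cup\bigcup_pW_p$ and $R=\sharp W$. List the linear forms $-w/m$, one for each $(w,m)\in W\times\Z_{>0}$, in order of increasing $m$, as $\nu_1,\nu_2,\dots$. The $j$th of them has $m\ge j/R$, so $|\nu_j|\le R/j$ on $K$. Put
\[
P_k(\psi)=(\psi-\nu_1)\cdots(\psi-\nu_k).
\]
We bound the two quantities \eqref{eq:norm} for $P_k$ on $K$. Up to sign, the coefficient of $\psi^{k-j}$ is a sum of $\binom kj$ products, each of modulus at most $R^j/j!$. The first quantity is therefore at most
\[
\sum_{j=0}^k\binom kj\frac{R^j}{j!\,(k-j)!}
\le\frac{R^k}{k!}\sum_{j=0}^k\binom kj^2\le\frac{(4R)^k}{k!}.
\]
The second quantity is $|P_k(\nu_i)|$ for some $i$. It vanishes if $i\le k$, and it is at most $\prod_{j=1}^k(2R/j)=(2R)^k/k!$ if $i>k$. Since $\|\gamma_h\|\le\sigma$, we conclude that
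\[
\|\gamma_hP_k\|\le\sigma\,\frac{(4R)^k}{k!}.
\]

All the $\nu_j$ vanish at $a=0$. Hence the polynomial $\corr{\gamma_{h_1}P_{k_1},\dots,\gamma_{h_n}P_{k_n}}^T_{g,n,d}$ takes the value $\corr{\tau_{k_1}\gamma_{h_1},\dots,\tau_{k_n}\gamma_{h_n}}_{g,n,d}$ there. Lemma \ref{lem:K}(b), \eqref{eq:master} and \eqref{eq:M} now give
\[
\left|\corr{\tau_{k_1}\gamma_{h_1},\dots,\tau_{k_n}\gamma_{h_n}}_{g,n,d}\right|
\le S_g\,C^{n+|d|}\,(4R)^{k_1+\cdots+k_n}\,\frac{n!}{k_1!\cdots k_n!}.
\]
The left-hand side is zero unless $\sum k_i$ is at most the virtual dimension
\[
(1-g)(s-3)+n+\langle c_1(X),d\rangle.
\]
Choose $c'>0$ with $\langle c_1(X),d\rangle\le c'|d|$ for all $d$. Theorem \ref{thm:noneq} then holds with $S'_g=(4R)^{(1-g)(s-3)}S_g$ and $C'=(4R)^{1+c'}C$. \qed

\end{document}
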